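\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title[Separation in graph groups and monoids]{On separation profiles and embeddings of\\ graph groups and monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotics of the separation profile of every right-angled
Artin group and trace monoid. For a chordal graph the profile is an explicit
power of $r$, and for a graph with an induced four-cycle it is known to be
$r/\log r$. We show that in every other case it is
$r\exp(-(1+o(1))\sqrt{2\theta\log r})$, where $\theta$ is the rate of
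divergence in the associated Coxeter group; for a graph of girth $g\geq5$ we
have $\cosh\theta=g/2-1$. This gives numerical obstructions, valid in all
dimensions, to algebraic and coarse embeddings. We also show that the
four-strand braid group has a profile of intermediate type.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

A finite graph $\Gamma$ determines a monoid $M(\Gamma)$ and a group
$G(\Gamma)$, each generated by the vertices subject to the requirement that
adjacent vertices commute. The former is called a \textit{graph monoid} or
\textit{trace monoid} \cite{Diekert95}, and the latter a \textit{graph group}
or \textit{right-angled Artin group}.

A basic problem is to tell, from the graphs, when one of these objects fits
inside another; see \cite{KimKoberda13} for groups and \cite{Kunc04} for
monoids. Here graphs fall into three classes. The \textit{chordal} graphs,
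which have no chord-free cycles, are those for which $G(\Gamma)$ is coherent
\cite{Droms87}, and also those for which it has decidable subgroup membership
problem \cite{Kapovich05,Kazachkov26}. The graphs with a chord-free
four-cycle are, by a theorem of Kambites \cite{Kambites09}, those for which
$G(\Gamma)$ contains a direct product of two non-abelian free groups. Between
them lies the class, singled out in \cite{Kambites09}, of graphs which have
chord-free cycles but none of length four.

The problem has a geometric form. A map between graphs of bounded degree is
\textit{regular} if it is Lipschitz and its fibres have bounded size.
Embeddings of finitely generated groups or monoids, quasi-isometric
embeddings and coarse embeddings all give regular maps of Cayley graphs. One
of the few invariants which obstruct such maps is the \textit{separation
profile} $\sep(r)$ of Benjamini, Schramm and Tim\'ar \cite{Benjamini12}, which
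measures how many vertices are needed to cut a subgraph of size $r$ in half.
Hume, Mackay and Tessera \cite{Hume22} found a dichotomy for this invariant
among polycyclic groups and connected unimodular Lie groups: either
$\sep(r)=O(r^\alpha)$ for some $\alpha<1$, or $\sep(r)$ has order $r/\log r$.

Our purpose is to find the separation profiles of all graph groups and
monoids. The answer distinguishes exactly the three classes above. For both
$G(\Gamma)$ and $M(\Gamma)$ we have
$$
\begin{array}{ll}
\sep(r)\asymp r^{k/(k+1)} & \text{if $\Gamma$ is chordal;}\\[3pt]
\sep(r)\asymp r/\log r & \text{if $\Gamma$ has a chord-free four-cycle;}\\[3pt]
\sep(r)=r\exp\bigl(-(1+o(1))\sqrt{2\theta\log r}\,\bigr) & \text{otherwise.}
\end{array}
$$
Here $k=k(\Gamma)$ is an integer which can be read from the cliques of
$\Gamma$, and $\theta=\theta(\Gamma)$ is a positive real number. The second
line follows from earlier work \cite{Benjamini12,Hume17}. The third is our
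main result. It shows in particular that the dichotomy just mentioned fails
for graph groups, and hence for finitely presented linear groups and for
CAT(0) groups.

Five sections follow. Section~\ref{sec_basics} fixes notation and collects
some tools for cutting finite graphs, and Section~\ref{sec_chordal} deals
with chordal graphs.

Section~\ref{sec_main} proves the main result. The constant $\theta(\Gamma)$
is the exponential rate at which detours around balls grow in the Cayley
graph of the right-angled Coxeter group of $\Gamma$; it is a version of the
exponent which defines the asymptotic upper curvature of Bonk and Foertsch
\cite{Bonk06}. It is not a quasi-isometry invariant of the Coxeter group, but
it turns out to be a coarse invariant of the graph group.

In Section~\ref{sec_girth} we show that $\theta(\Gamma)=\arcosh(g/2-1)$
whenever $\Gamma$ has girth $g\geq5$. The same number occurs in Bourdon's
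formula for the conformal dimension $Q$ of a right-angled Fuchsian building
\cite{Bourdon97}. These buildings have profile $r^{1-1/Q}$ \cite{Hume20}, and
this is the closest precursor of our work. Our lower bound can be thought of
as coming from a building whose thickness varies from wall to wall.

Section~\ref{sec_others} draws the consequences for embeddings. For example,
$G(C_m)$ admits a regular map to $G(C_n)$ only if $m\geq n$. Restrictions of
this kind were known for subgroups \cite{KimKoberda13} and for
quasi-isometric embeddings \cite{Bader26}. The boundaries between the three
classes have also been approached by other coarse methods: Bensaid, Genevois
and Tessera \cite{Bensaid} detect separating cliques by coarse separation,
and Genevois \cite{Genevois} detects products of free groups by polynomial
hyperbolicity. What we add is the calculation of the profile, and the finer
obstructions $k$ and $\theta$. We end by showing that the four-strand braid
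group, and the mapping class groups of complexity two, also lie strictly
between the two sides of the dichotomy.

\section{Graphs, Groups and Separation}\label{sec_basics}

This section contains the definitions, and three lemmas about finite graphs
which are used throughout. Logarithms are natural unless a base is shown,
and $f\asymp f'$ means that $f/f'$ is eventually bounded above and below by
positive constants.

\subsection{Graphs}

Graphs are undirected and have no loops. A \textit{path} of \textit{length}
$L$ is a sequence of $L+1$ vertices in which consecutive terms are equal or
adjacent. We write $C_g$ for the cycle on $g$ vertices. A \textit{chord-free
cycle} is an induced copy of $C_g$ with $g\geq4$, and the \textit{girth} of a
graph is the length of its shortest cycle. Throughout, $\Gamma$ is a finite
non-empty graph with vertex set $V$, and $d$ is the size of its largest
clique.

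\subsection{Graph Groups and Coxeter Groups}

The \textit{right-angled Coxeter group} $W(\Gamma)$ is obtained from
$G(\Gamma)$ by adding the relations $a^2=1$ for $a\in V$. We identify each of
$M(\Gamma)$, $G(\Gamma)$ and $W(\Gamma)$ with its Cayley graph, in which $x$
is joined to $xa$ for $a\in V$, and write $|x|$ for word length. Then
$M(\Gamma)$ is a subgraph of $G(\Gamma)$. The facts below are standard
consequences of the normal form theorem for graph products \cite{Green90}.

A word $a_1\dots a_n$ over $V$ is \textit{reduced} if between any two
occurrences of a letter there is a letter neither equal nor adjacent to it.
Each $z\in W(\Gamma)$ is represented by a reduced word, which has length $|z|$
and is unique up to exchanging consecutive letters adjacent in $\Gamma$. Order
the positions of this word by the transitive closure of the relation
``$i<j$, and $a_i$ is not adjacent to $a_j$''. An element $p$ is a
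\textit{prefix} of $z$ if $|p|+|p^{-1}z|=|z|$; the prefixes of $z$ correspond
bijectively to the downward closed sets of positions.

The letters in minimal [maximal] positions are the \textit{first}
[\textit{last}] \textit{letters} of $z$, and they form a clique. If $b$ is not
a last letter of $z$ then $|zb|=|z|+1$, and the last letters of $zb$ are $b$
and those last letters of $z$ which are adjacent to $b$. If $x$ and $y$ have no
common first letter then $\dist(x,y)=|x|+|y|$.

Call an element \textit{prime} if it has exactly one last letter. The prime
prefixes of $z$ correspond to its positions, each position giving the set of
positions at or below it. Prime prefixes of equal length come from
incomparable positions, so $z$ has at most $d$ of each length.

The vertices of any path $J$ in $W(\Gamma)$ have a greatest common prefix $u$.
We call $|u|$ the \textit{level} of $J$; it is the number of primes which are
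prefixes of every vertex of $J$. A path of level $0$ is a \textit{detour}.
Multiplying $J$ on the left by $u^{-1}$ gives a detour, and lowers by $|u|$ the
length of each vertex and the level of each subpath.

Each $x\in G(\Gamma)$ is a product of \textit{syllables}
$a_1^{e_1}\dots a_n^{e_n}$, with every $e_i\neq0$ and with $a_1\dots a_n$
reduced, uniquely up to the same exchanges. We have $|x|=\sum|e_i|$. The
\textit{shape} of $x$ is $\pi(x)=a_1\dots a_n\in W(\Gamma)$. For a prime $q$,
let $e_q(x)$ be the exponent in the position corresponding to $q$ if $q$ is a
prefix of $\pi(x)$, and $0$ otherwise. Thus an element of given shape is
specified by choosing a non-zero exponent for each prime prefix of the shape.
Along an edge of $G(\Gamma)$ exactly one of the functions $e_q$ changes, and
it changes by $1$. The map $\pi$ takes paths to paths.

\subsection{Separation Profiles}

A \textit{cut} of a finite graph $F$ is a set of vertices whose removal leaves
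no component with more than half the vertices of $F$. For a graph $X$, let
$\sep_X(r)$ be the least number such that every subgraph with at most $r$
vertices has a cut of at most that size. If $X$ and $Y$ have bounded degree
and there is a regular map from $X$ to $Y$, then by \cite{Benjamini12} there is
a constant $C$ with
\begin{equation}\label{eq_monotone}
\sep_X(r)\leq C\sep_Y(Cr)\qquad\text{for all }r.
\end{equation}
Since $\sep_{M(\Gamma)}\leq\sep_{G(\Gamma)}$, we shall prove our upper bounds
for the group and our lower bounds for the monoid.

The next two lemmas are standard, as is the use of random paths to bound cuts
from below; compare \cite{Leighton99}.

\begin{lemma}\label{lem_weighted}
Let $F$ be a subgraph of $X$ with at most $r$ vertices, carrying a probability
measure. One can remove at most $\sum_{i\geq0}\sep_X(r/2^i)$ vertices from $F$
so that each remaining component has measure at most $1/2$.
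\end{lemma}
\begin{proof}
As long as there is a component of measure greater than $1/2$, remove a
smallest cut of it. The number of vertices in this component is at least
halved each time.
\end{proof}

\begin{lemma}\label{lem_balls}
Let $0<\epsilon\leq1$. From a graph with at most $r$ vertices one can remove
at most $\epsilon r$ vertices so that each remaining component has radius at
most $2\epsilon^{-1}\log r$ in its own path metric.
\end{lemma}
\begin{proof}
Grow a ball about a vertex until the next sphere has at most $\epsilon$ times
as many vertices as the ball. The radius $t$ reached satisfies
$(1+\epsilon)^t\leq r$. Remove the sphere, set the ball aside, and repeat with
what is left.
\end{proof}

The third lemma uses sampling to extract a small subgraph from a random path
whose support may be much larger.

\begin{lemma}\label{lem_sampling}
There is an absolute constant $c>0$ with the following property. Let $r\geq2$
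and $L\leq r/(2\log_2r)$, and let $\gamma$ be a random path in $X$ which has
length less than $L$ and lies in a fixed set of $R$ vertices. Suppose that the
endpoints of $\gamma$ are independent and identically distributed, and that
each vertex lies on $\gamma$ with probability at most $1/r$. Then
$$\sep_X(r)\geq\frac{cr}{L(\log R)^4}.$$
\end{lemma}
\begin{proof}
Note that $R\geq r$. Put $\lambda=\log_2r$, and let $m$ be greatest with
$2^m\leq r/(L\lambda)$, so that $1\leq m\leq\lambda$. To the vertices of the
$m$-dimensional cube assign independent \textit{terminals} in $X$, distributed
as an endpoint of $\gamma$. Then, independently for each edge of the cube,
choose a path with the law of $\gamma$ conditioned to join the two terminals.

The $2^{m-1}$ paths in any one coordinate direction are independent copies of
$\gamma$. So a given vertex of $X$ lies on $t$ or more of them with
probability at most $(2^{m-1}/r)^t\leq2^{-t}$. Taking
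$t=\lfloor\log_2(mR)\rfloor+1$, we can fix an outcome in which each vertex
lies on at most $mt$ paths altogether. The union $F$ of the paths has at most
$m2^{m-1}L\leq r$ vertices.

By Lemma~\ref{lem_weighted} there is a set $S$ of at most
$(1+\lambda)\sep_X(r)$ vertices such that no component of $F\setminus S$
contains more than half the terminals, counted with multiplicity. Delete the
edges of the cube whose paths meet $S$. No remaining component has more than
$2^{m-1}$ vertices. By the edge-isoperimetric inequality for the cube, each
such component has at least as many outgoing edges as vertices, so at least
$2^{m-1}$ edges were deleted. Hence $mt|S|\geq2^{m-1}\geq r/(4L\lambda)$, and
the result follows because $m$, $t$ and $\lambda$ are all $O(\log R)$.
\end{proof}

\section{Graph Groups and Chordal Graphs}\label{sec_chordal}

Let $k=k(\Gamma)$ be the greatest size of a clique $K$, possibly empty, in
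which every vertex has a neighbour outside $K$. In this section we show that
$k$ determines the profile when $\Gamma$ is chordal. For a clique $K$, we
write $G(K)$ for the free abelian subgroup which it generates.

\begin{proposition}\label{prop_tree}
If $\Gamma$ is chordal then $G(\Gamma)$ acts on a tree so that each vertex
stabiliser is conjugate to $G(K)$ for some clique $K$ with $|K|\leq k$.
\end{proposition}
\begin{proof}
Every proper subset of a clique satisfies the condition defining $k$, so
cliques have at most $k+1$ vertices. In each clique $K$ of size $k+1$, choose
a vertex $v_K$ with no neighbour outside $K$. Vertices chosen in different
cliques are distinct and non-adjacent. Deleting them leaves a chordal graph
$\Omega$ whose cliques have at most $k$ vertices.

We claim that $G(\Omega)$ is the fundamental group of a tree of groups whose
vertex groups are generated by cliques, with every clique lying in one of
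them. This is trivial if $\Omega$ is empty. Otherwise, by a theorem of Dirac
\cite{Dirac61}, some vertex $v$ has a clique $K$ as its set of neighbours. Then
$G(\Omega)=G(\Omega\setminus v)*_{G(K)}G(K\cup\{v\})$, and the claim follows
by induction.

Now $G(\Gamma)$ is obtained by adjoining, for each chosen vertex $v_K$, a
stable letter centralising $G(K\setminus v_K)$. This adds loops to the graph
of groups without changing the vertex groups. The Bass--Serre tree has the
required property.
\end{proof}

\begin{theorem}\label{thm_chordal}
If $\Gamma$ is chordal then $G(\Gamma)$ and $M(\Gamma)$ both have
$\sep(r)\asymp r^{k/(k+1)}$.
\end{theorem}
\begin{proof}
Put $\alpha=k/(k+1)$. Let $F$ be a subgraph of $G(\Gamma)$ with at most $r$
vertices, and let $h=\lceil r^{1/(k+1)}\rceil$. For each $a\in V$, sort the
vertices of $F$ by the exponent sum of $a$ modulo $h$, and remove the smallest
class. This removes $O(r^\alpha)$ vertices. On the largest remaining component
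$P$, each exponent sum takes at most $h$ values.

Let $T$ be the tree of Proposition~\ref{prop_tree}. Fix a vertex $t_0$, and let
$T_0$ be the finite subtree spanned by $t_0$ and the vertices $at_0$ for
$a\in V$. Choose a vertex $t$ such that each component of $T\setminus t$
contains $xt_0$ for at most half of the elements $x\in P$. Remove those
$x\in P$ for which $t\in xT_0$. If $x$ and $xa$ both remain then $xt_0$ and
$xat_0$ lie in the same component of $T\setminus t$, so we have now removed a
cut of $F$. For each vertex $u$ of $T_0$, the elements $x$ with $xu=t$ lie in
one coset of a conjugate of some $G(K)$, and are distinguished by the exponent
sums of the letters of $K$. So at most $h^k$ of them lie in $P$. This proves
that $\sep_{G(\Gamma)}(r)=O(r^\alpha)$.

For the lower bound we may assume $k\geq1$. Take a clique $\{v_1,\dots,v_k\}$
in which each $v_i$ has a neighbour $w_i$ outside the clique. For an integer
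$h\geq1$, let
$$Q=\{v_1^{t_1}\dots v_k^{t_k}\mid0\leq t_i<h\},$$
and let $F$ be the subgraph of $M(\Gamma)$ spanned by the elements $qw_i^s$
with $q\in Q$ and $0\leq s<h$. It has at most $kh^{k+1}$ vertices.

Choose $x,y\in Q$ independently and uniformly, and travel from $x$ to $y$ by
correcting the coordinates in order. To correct the $i$th, passing from $z$ to
$z'$ say, choose $s$ uniformly in $\{0,\dots,h-1\}$ and follow the straight
segments from $z$ to $zw_i^s$ to $z'w_i^s$ to $z'$. Both $z$ and $z'$ are
uniform in $Q$. A vertex on the first segment determines $z$, one on the last
determines $z'$, and one on the middle segment determines $s$ and $k-1$
coordinates of $z$. So each vertex lies on the whole path with probability at
most $3kh^{-k}$.

Apply Lemma~\ref{lem_weighted} with the uniform measure on $Q$. The path meets
the removed set with probability at least $1/2$, so this set has at least
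$h^k/6k$ elements. It follows that
$\sum_{i\geq0}\sep_{M(\Gamma)}(r/2^i)\geq cr^\alpha$ for some $c>0$ and all
large $r$. By the upper bound there is a constant $i_0$ such that the terms
with $i\geq i_0$ contribute at most $cr^\alpha/2$. Hence
$i_0\sep_{M(\Gamma)}(r)\geq cr^\alpha/2$.
\end{proof}

For instance, the three-edge line has $k=2$, so its graph group has the same
profile as $\Z^3$.

\section{Graph Groups without $C_4$}\label{sec_main}

Throughout this section, $\Gamma$ has a chord-free cycle but no induced copy
of $C_4$. Let $D(n)$ be the least length of a detour in $W(\Gamma)$ whose
vertices all have length at least $n$. The function $D$ is non-decreasing.
Also $D(n)\geq n$, since each step of a path discards at most one prime
prefix. We first show that $D$ has a well-defined exponential growth rate, and
then that this rate governs the profile.

For $g\geq5$, let $\mu_g>1$ be defined by $\mu_g+\mu_g^{-1}=g-2$.

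\begin{lemma}\label{lem_annulus}
If $\Gamma$ has an induced copy of $C_g$ then $D(n)=O(\mu_g^n)$.
\end{lemma}
\begin{proof}
The inclusion of $W(C_g)$ in $W(\Gamma)$ preserves reduced words, so we may
assume $\Gamma=C_g$. Let $S_n$ be the set of elements of length $n$. For
$n\geq1$, an element of $S_n$ has two non-prime neighbours in $S_{n+1}$. It has
$g-3$ prime neighbours there if it is itself prime, and $g-4$ otherwise. An
element of $S_{n+1}$ has one neighbour in $S_n$ if it is prime, and two
otherwise. So the numbers of prime and non-prime elements evolve by the matrix
$\left(\begin{smallmatrix}g-3&g-4\\1&1\end{smallmatrix}\right)$, whose
eigenvalues are $\mu_g^{\pm1}$. Thus $|S_n|=O(\mu_g^n)$.

We claim that $S_n\cup S_{n+1}$ spans a connected subgraph. This is clear for
$n=0$. Given the claim for $n$, it suffices to join, within
$S_{n+1}\cup S_{n+2}$, any two elements $zb,zc\in S_{n+1}$ with $z\in S_n$.
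Removing the last letters of $z$ leaves $C_g$ connected, so we may assume that
$b$ and $c$ are adjacent. Then $zbc\in S_{n+2}$ is a common neighbour.

For $n\geq1$ the elements of $S_n$ have no common first letter, as one sees
from the two alternating words in a pair of non-adjacent letters. So a tour of
a spanning tree of $S_n\cup S_{n+1}$ is a detour of the required length.
\end{proof}

The absence of $C_4$ enters through the following observation.

\begin{lemma}\label{lem_thin}
Two prefixes of length $n$ of the same element of $W(\Gamma)$ have a common
prefix of length at least $n-d$.
\end{lemma}
\begin{proof}
Let $I$ and $I'$ be the corresponding sets of positions. Each position in
$I\setminus I'$ is incomparable with each position in $I'\setminus I$, so their
letters are adjacent. If both sets carried a pair of distinct non-adjacent
letters, we would have an induced $C_4$. So we may assume that any two letters
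in $I\setminus I'$ are equal or adjacent. Now two occurrences of a letter in a
reduced word have a different, non-adjacent letter between them in the partial
order, and any position between two members of $I\setminus I'$ belongs to
$I\setminus I'$. Hence no letter is repeated in $I\setminus I'$, and
$|I\setminus I'|\leq d$.
\end{proof}

\begin{lemma}\label{lem_level}
Let $J$ be a path in $W(\Gamma)$ of level $\ell$.
\begin{itemize}
\item[(i)] Let $1\leq j\leq n$. If $J$ has length less than $D(j)$ and its
vertices have length at least $n$, then $\ell>n-j$.
\item[(ii)] Let $m\geq1$. If $J$ is a concatenation of $N=\lceil D(m)/2d\rceil$
subpaths, possibly of length $0$, then one of them has level less than
$\ell+m+d$.
\end{itemize}
\end{lemma}
\begin{proof}
Cancelling the greatest common prefix turns $J$ into a detour. In case (i) its
vertices have length at least $n-\ell$, so $n-\ell<j$ by the definition of
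$D(j)$.

For (ii) we may, by the same cancellation, assume $\ell=0$. Suppose that for
every $i$ the vertices of the $i$th subpath have a common prefix $p_i$ of
length $m+d$. Consecutive subpaths share a vertex, so by Lemma~\ref{lem_thin}
we can pass from $p_i$ to $p_{i+1}$ in at most $2d$ steps through elements of
length at least $m$. A common prefix of all the $p_i$ is a prefix of every
vertex of $J$, and so is trivial. We therefore obtain a detour of length at
most $2d(N-1)<D(m)$, which is impossible.
\end{proof}

\begin{proposition}\label{prop_limit}
The limit
$$\theta(\Gamma)=\lim_{n\to\infty}\frac{\log D(n)}{n}$$
exists, and is positive and finite.
\end{proposition}
\begin{proof}
Fix $m\geq1$ and let $N=\lceil D(m)/2d\rceil$. Divide a detour realising
$D(n+m+d)$ into $N$ subpaths of length at most $\lceil D(n+m+d)/N\rceil$. By
Lemma~\ref{lem_level}(ii) one of them has level less than $m+d$, and by
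Lemma~\ref{lem_level}(i) its length is at least $D(n)$. Hence
$$D(n+m+d)-1\geq N\,(D(n)-1).$$
Iterating, and using the monotonicity of $D$, we obtain
$$\liminf_{n\to\infty}\frac{\log D(n)}{n}\geq\frac{\log(D(m)/2d)}{m+d}.$$
Taking the upper limit in $m$ shows that the limit exists, and taking $m>2d$
shows that it is positive. It is finite by Lemma~\ref{lem_annulus}.
\end{proof}

We write $\theta$ for $\theta(\Gamma)$. The next two lemmas are the two halves
of the main argument. The first finds a small set which meets every short path
whose shape is a detour.

\begin{lemma}\label{lem_barrier}
Let $0<\theta'<\theta$. There are an integer $N\geq2$ and finite sets
$B_s\subseteq G(\Gamma)$, for $s\geq1$, such that $B_s$ meets every path of
length at most $N^s$ whose image under $\pi$ is a detour, and
$$\log|B_s|\leq(1+o(1))\frac{(s\log N)^2}{2\theta'}\qquad\text{as }s\to\infty.$$
\end{lemma}
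\begin{proof}
Choose $m$ so that $N=\lceil D(m)/2d\rceil$ and $b=m+d$ satisfy
$\log N\geq\theta'b$. Let $B_s$ consist of the elements which have at most $sb$
syllables and which, for each $0\leq i\leq s$, have at most $ib$ syllables with
exponent greater than $N^{s-i}$ in absolute value.

Let $J_0$ be a path as in the statement. Repeated use of
Lemma~\ref{lem_level}(ii) gives subpaths
$J_0\supseteq J_1\supseteq\dots\supseteq J_s$ such that $J_i$ has length at
most $N^{s-i}$ and $\pi(J_i)$ has level at most $ib$. Since $J_s$ has length at
most $1$, it has a vertex $x$ whose shape is the greatest common prefix of
$\pi(J_s)$. So $x$ has at most $sb$ syllables. If $|e_q(x)|>N^{s-i}$ then $e_q$
does not vanish on $J_i$, so $q$ is a prefix of every vertex of $\pi(J_i)$.
There are at most $ib$ such primes, and hence $x\in B_s$.

To count $B_s$, rank the syllables of an element by decreasing absolute value
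of exponent. Those of ranks $ib+1,\dots,(i+1)b$ have exponent at most $N^{s-i}$
in absolute value. Choosing the number of syllables, their ranking, their
letters and signs, and their sizes, we get
$$|B_s|\leq(sb+1)\,(sb)!\,(2|V|)^{sb}\,N^{bs(s+1)/2}.$$
Thus $\log|B_s|\leq\frac12bs^2\log N+O(s\log s)$, and
$b\leq(\log N)/\theta'$.
\end{proof}

The second constructs a short random path which is unlikely to meet any given
small set. The idea is to follow a detour, giving each syllable a random
exponent whose range is the time for which that syllable survives.

\begin{lemma}\label{lem_random}
Let $n\geq1$ and $T=2D(n)$. There is a random path in $M(\Gamma)$, of length
at most $(2dn+1)T$ and lying in a fixed set of at most $T^{dn+1}$ vertices,
such that its endpoints are independent and identically distributed, and each
vertex lies on it with probability at most $T/(D(1)D(2)\cdots D(n))$.
\end{lemma}
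\begin{proof}
Traverse a detour realising $D(n)$ forwards and then backwards, to get a closed
path $z_0,z_1,\dots,z_T=z_0$ in which consecutive vertices are distinct. For
each prime $q$, the times $t$ at which $q$ is a prefix of $z_t$ form a proper
subset of $\Z/T\Z$. Call the maximal cyclic intervals in this set the
\textit{visits} of $q$. For a visit $I$ of $q$, put $h_I=|I|$ if $|q|\leq n$,
and $h_I=1$ otherwise.

Give each visit $I$ an independent exponent, uniform in $\{1,\dots,h_I\}$. A
visit containing time $0$ corresponds to two disjoint intervals of
$\{0,\dots,T\}$, one at each end; to these we give two independent exponents
with that distribution. For $0\leq t\leq T$, let $x_t\in M(\Gamma)$ be the
element of shape $z_t$ with the exponents in force at time $t$. Then $x_0$ and
$x_T$ are independent and identically distributed. At each step exactly one
visit $I$ begins or ends, and one of $x_t$ and $x_{t+1}$ is obtained from the
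other by appending a syllable $a^e$ with $1\leq e\leq h_I$. Join them by the
corresponding $e$ edges.

Each $z_t$ has at most $dn$ prime prefixes of length at most $n$, and there are
$T/2$ visits in all. So the path has length at most
$$2\sum_Ih_I\leq2(dnT+T/2).$$
Each of its vertices is determined by a shape $z_t$ and at most $dn$ exponents
in $\{1,\dots,T\}$, which gives the bound $T^{dn+1}$.

Now fix $t$, and let $1\leq j\leq n$. By Lemma~\ref{lem_level}(i), the $D(j)$
cyclically consecutive vertices starting at $z_t$ have a common prefix of
length $n-j+1$. Its $n-j+1$ prime prefixes have length at most $n$, so at least
$n-j+1$ of the visits containing $t$ satisfy $h_I\geq D(j)$. As this holds for
every $j$, the product of the $h_I$ over the visits containing $t$ is at least
$D(1)\cdots D(n)$. Thus $x_t$ is uniformly distributed on a set of at least
that size.

Finally, the letter $a$ used between $x_t$ and $x_{t+1}$ is not random. If a
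vertex $v$ lies on this segment, then the shorter of $x_t$ and $x_{t+1}$ is the
shortest element of the coset $v\langle a\rangle$. This has probability at most
$1/(D(1)\cdots D(n))$. Summing over the $T$ segments completes the proof.
\end{proof}

\begin{theorem}\label{thm_main}
Let $\Gamma$ be a graph with a chord-free cycle but no induced copy of $C_4$.
Then $G(\Gamma)$ and $M(\Gamma)$ both have
$$\sep(r)=r\exp\Bigl(-(1+o(1))\sqrt{2\,\theta(\Gamma)\log r}\,\Bigr).$$
\end{theorem}
\begin{proof}
For the upper bound, let $0<\theta''<\theta'<\theta$, and take $N$ and $B_s$
from Lemma~\ref{lem_barrier}. For large $r$, let $s$ be the greatest integer
with $s\log N\leq\sqrt{2\theta''\log r}$, and put $\epsilon=4dN^{-s}\log r$.

Let $F$ be a subgraph of $G(\Gamma)$ with at most $r$ vertices. After a
translation, we may assume that the identity minimises the sum of the
distances to the vertices of $F$. Let $a\in V$, regarded as a prime of length
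$1$. If $e_a(x)>0$ then $x$ is closer to $a$ than to the identity, so $e_a$ is
positive on at most half of $F$. Likewise it is negative on at most half.

Remove from $F$ the vertices in $B_s$. By Lemma~\ref{lem_balls} we can remove
at most $\epsilon r$ more so that every component has radius at most $N^s/2d$.
Suppose some component $P$ contains more than half of $F$, and let $x$ be a
centre of $P$. For each first letter $a$ of $\pi(x)$, the function $e_a$ is
neither everywhere positive nor everywhere negative on $P$, so it vanishes at
some vertex of $P$. Travel from $x$ to each of these at most $d$ vertices and
back. This gives a path in $P$, of length at most $N^s$, whose shapes have no
common first letter. It must meet $B_s$, which is a contradiction. So we have
removed a cut, and
$$\sep_{G(\Gamma)}(r)\leq|B_s|+\epsilon r\leq r^{\theta''/\theta'+o(1)}
+4dN\,r\log r\,\exp\bigl(-\sqrt{2\theta''\log r}\,\bigr).$$
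The first term is negligible, and $\theta''$ can be taken arbitrarily close to
$\theta$.

For the lower bound, let $n$ be least such that $D(1)\cdots D(n-1)\geq2r$. By
Proposition~\ref{prop_limit} we have $\log r=(1+o(1))\theta n^2/2$. The path of
Lemma~\ref{lem_random} passes through each vertex with probability at most
$1/r$. It has length less than some $L$, and lies in a set of $R$ vertices,
where
$$\log L=(1+o(1))\theta n=(1+o(1))\sqrt{2\theta\log r}
\quad\text{and}\quad\log R=O(n^2)=O(\log r).$$
Lemma~\ref{lem_sampling} now gives the required bound on
$\sep_{M(\Gamma)}(r)$.
\end{proof}

\section{Triangle-Free Graphs and $C_g$}\label{sec_girth}

We now calculate $\theta(\Gamma)$ for graphs of finite girth $g\geq5$.
Lemma~\ref{lem_annulus} supplies one inequality. For the other, we fill a
detour with squares and send a random walk outwards through the filling. The
use of the support of a chain modulo $2$ to extend geodesics is borrowed from
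Bestvina, Kleiner and Sageev \cite{Bestvina16}.

\begin{lemma}\label{lem_girth}
Suppose $\Gamma$ has finite girth $g\geq5$. Put $\mu=\mu_g$ and
$\beta=1-\mu^{-1}$. Then $D(n)+1\geq\beta\mu^{n-3}$ for all $n\geq4$.
\end{lemma}
\begin{proof}
Take a detour realising $D(n)$. The sets of first letters of its vertices are
vertices or edges of $\Gamma$, with no element common to them all. Since
$\Gamma$ has no triangles, two of these sets are disjoint. So there is a
subpath $J$ whose ends $x$ and $y$ are joined by a geodesic through the
identity. Close up $J$ to a loop with this geodesic, every vertex of which is a
prefix of $x$ or of $y$.

The graph $W(\Gamma)$ becomes simply connected when we fill the squares
$z\langle a,b\rangle$, where $ab$ ranges over the edges of $\Gamma$. So the loop
is, modulo $2$, the boundary of a finite set $\Sigma$ of squares. For
$z\in W(\Gamma)$, let $\Lambda(z)$ be the subgraph of $\Gamma$ formed by the
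edges $ab$ with $z\langle a,b\rangle\in\Sigma$, together with their endpoints.
The degree of $a$ in $\Lambda(z)$ is odd exactly if the loop crosses the edge
$\{z,za\}$ an odd number of times. In particular, if $z$ is not on the loop
then all degrees are even, and so every vertex of $\Lambda(z)$ lies on a cycle
of $\Lambda(z)$.

Call $z$ \textit{good} if it is a prefix of neither $x$ nor $y$, and one of its
last letters is a vertex of $\Lambda(z)$. We first find a good element $z_0$
with $|z_0|\leq3$. The loop passes through the identity just once, by two
different edges, so $\Sigma$ contains a square $\{1,a,b,ab\}$. A geodesic
cannot contain all four corners, so some corner $p$ is off the loop. If $p$ is
a prefix of neither $x$ nor $y$ then it is good. Otherwise, since $\Lambda(p)$
contains a cycle and so has at least five vertices, it has a vertex $c$ which
is a first letter of neither $p^{-1}x$ nor $p^{-1}y$. Then
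$\dist(x,pc)+\dist(pc,y)>\dist(x,y)$, so $pc$ is a prefix of neither $x$ nor
$y$. In particular it is not a prefix of $p$, so $c$ is a last letter of $pc$.
As $c$ is a vertex of $\Lambda(pc)$, the element $pc$ is good.

Next let $z$ be a good element not on $J$. Then $z$ is off the loop, so some
last letter $a$ of $z$ lies on a cycle $\dots,v_{-1},v_0=a,v_1,\dots$ of
$\Lambda(z)$. This cycle has length at least $g$. We use it to choose
\textit{successors} of $z$.
\begin{itemize}
\item Suppose $z$ is prime. By the girth condition, none of
$v_2,\dots,v_{g-2}$ is adjacent to $a$. We take the $g-3$ primes
$zv_2,\dots,zv_{g-2}$, and the two non-primes $zv_1$ and $zv_{-1}$.
\item Suppose $z$ has a second last letter $a'$, and orient the cycle so that
$v_1\neq a'$. By the girth condition, none of $v_2,\dots,v_{g-3}$ is equal or
adjacent to $a$ or $a'$. We take the $g-4$ primes $zv_2,\dots,zv_{g-3}$, and two
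non-primes: $zv_1$, and either $zv_{-1}$ (if $v_{-1}\neq a'$) or $zv_{-2}$ (if
$v_{-1}=a'$).
\end{itemize}
In both cases the successors are distinct good elements of length $|z|+1$.

Put $f(z)=1$ if $z$ is prime, and $f(z)=\beta$ otherwise. Start a walk at $z_0$
and, until it reaches $J$, move from $z$ to each prime successor with
probability $1/(\mu f(z))$ and to each non-prime successor with probability
$\beta/(2\mu f(z))$. These probabilities sum to $1$, because
$$g-3+\beta=\mu\qquad\text{and}\qquad g-4+\beta=\mu\beta.$$
A prime has one shorter neighbour and a non-prime has at most two. It follows
by induction on length that the walk visits any element $z$ with probability
at most $\beta^{-1}f(z)\mu^{3-|z|}$. Since $\Sigma$ is finite, the walk must
reach $J$. Each vertex of $J$ is visited with probability at most
$\beta^{-1}\mu^{3-n}$, so $J$ has at least $\beta\mu^{n-3}$ vertices.
\end{proof}

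\begin{theorem}\label{thm_girth}
If $\Gamma$ has finite girth $g\geq5$ then $\theta(\Gamma)=\arcosh(g/2-1)$.
\end{theorem}
\begin{proof}
A shortest cycle is chord-free, so Lemmas~\ref{lem_annulus} and
\ref{lem_girth} give $\theta(\Gamma)=\log\mu_g$.
\end{proof}

\section{Embeddings and Other Groups}\label{sec_others}

The graphs with an induced $C_4$ are covered by two known results. A product
of two binary trees has $\sep(r)\asymp r/\log r$ \cite{Benjamini12}, and a
graph of bounded degree and finite Assouad--Nagata dimension has
$\sep(r)=O(r/\log r)$ \cite{Hume17}. The first applies to $M(C_4)$. The second
applies to every graph group, since these embed quasi-isometrically in finite
products of trees. With Theorems~\ref{thm_chordal} and \ref{thm_main}, this
completes the table in Section~\ref{sec_intro}. Comparing its entries by means
of \eqref{eq_monotone} gives the following.

\begin{corollary}\label{cor_embed}
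Let $\Omega$ and $\Gamma$ be finite graphs, and suppose there is a regular map
from $M(\Omega)$ or $G(\Omega)$ to $M(\Gamma)$ or $G(\Gamma)$.
\begin{itemize}
\item[(i)] If $\Gamma$ is chordal then so is $\Omega$, and
$k(\Omega)\leq k(\Gamma)$.
\item[(ii)] If $\Gamma$ has no induced $C_4$ then neither has $\Omega$. If
moreover $\Omega$ is not chordal, then $\theta(\Omega)\geq\theta(\Gamma)$.
\item[(iii)] If $\Gamma$ has girth $g$ then every chord-free cycle of $\Omega$
has length at least $g$.
\end{itemize}
\end{corollary}

For (iii), one restricts the map to the monoid of a chord-free cycle and uses
Theorem~\ref{thm_girth}. The source of the map need not be a graph group or
monoid. For example, polycyclic groups of exponential growth have
$\sep(r)\asymp r/\log r$ \cite{Hume22}, so none of them admits a regular map to
$G(\Gamma)$ unless $\Gamma$ has an induced $C_4$.

If we give up the sharp constant, the upper bound in Theorem~\ref{thm_main}
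holds much more widely. The hypothesis below is a form of the polynomial
hyperbolicity introduced by Genevois \cite{Genevois}.

\begin{proposition}\label{prop_general}
Let a finitely generated group $G$ act on a Gromov hyperbolic graph $Y$ with
base vertex $y_0$. Suppose there is a constant $C$ such that, for all
$R,\rho\geq2$, at most $R^{C\rho}$ elements $x\in G$ satisfy $|x|\leq R$ and
$\dist(y_0,xy_0)\leq\rho$. Then $\sep_G(r)\leq r\exp(-c\sqrt{\log r})$ for some
$c>0$ and all large $r$.
\end{proposition}
\begin{proof}
Let $\delta\geq1$ be an integer for which $Y$ satisfies the four-point
condition. A geodesic in $Y$ lies within distance $O(\log L)$ of any path of
length $O(L)$ with the same ends \cite[III.H.1.6]{Bridson99}, and the orbit map
is Lipschitz. So there is a constant $A\geq2$ with the following property. If
$L\geq2$, and $x,x'\in G$ are joined by a path of length at most $2L$ whose
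orbit image avoids the ball of radius $A\log L$ about a vertex $y$, then the
Gromov product of $xy_0$ and $x'y_0$ at $y$ is at least $4\delta$.

Put $L=\exp(c'\sqrt{\log r})$ and $\epsilon=2L^{-1}\log r$, where $c'>0$ is so
small that $(2L)^{2CA\log L}\leq\sqrt r$ for large $r$. Let $P$ be a connected
subgraph of $G$ with at most $r$ vertices and radius at most $L$. Choose a
vertex $y$ minimising $\sum_{x\in P}\dist(y,xy_0)$. Remove the elements $x$ with
$\dist(y,xy_0)\leq A\log L$; by hypothesis there are at most $\sqrt r$ of them.
By Lemma~\ref{lem_balls}, remove at most $\epsilon r$ more so that each
component $P'$ has radius at most $L$.

Move $y$ a distance $4\delta$ towards some point of $P'y_0$. By the choice of
$A$ and the four-point condition, its distance to every point of $P'y_0$ falls
by at least $2\delta$. Its distance to any other point rises by at most
$4\delta$. Minimality therefore gives $|P'|\leq2|P|/3$.

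To cut an arbitrary subgraph with at most $r$ vertices, apply
Lemma~\ref{lem_balls}, and then twice apply the procedure above to the largest
component. This removes at most $3\epsilon r+2\sqrt r$ vertices, so any $c<c'$
will do.
\end{proof}

\begin{theorem}\label{thm_braid}
Let $G$ be the braid group on four strands, or the mapping class group of the
five-punctured sphere or the twice-punctured torus. Then
$$\log\bigl(r/\sep_G(r)\bigr)\asymp\sqrt{\log r}.$$
\end{theorem}
\begin{proof}
Both mapping class groups contain $G(C_5)$ (see \cite{Koberda12} and
\cite[Theorem~1.2]{Kazachkov26}), so Theorem~\ref{thm_main} bounds their
profiles from below.

For the upper bound we use the action on the pants graph, which for these two
surfaces is hyperbolic \cite{Brock06}. Each group also acts properly and
cocompactly on the locally finite graph of complete clean markings. The
hierarchies of Masur and Minsky \cite[Sections 5, 6 and 8]{Masur00} give a
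constant $C$ with the following property, for $R,\rho\geq2$. Two markings at
distance at most $R$, whose base pants decompositions are at distance at most
$\rho$, are joined by a sequence of at most $CR$ markings, with consecutive
terms at distance at most $C$, in which the base changes at most $C\rho$ times.
While the base is fixed, the two twist parameters change by $O(R)$, leaving
$O(R^2)$ possibilities for the marking reached. Each change of base offers
boundedly many possibilities. So at most $R^{O(\rho)}$ markings can be reached
from a given one, and Proposition~\ref{prop_general} applies.

Finally, the pure braid group on four strands is the direct product of $\Z$
with a subgroup of finite index in the mapping class group of the
five-punctured sphere. It inherits the lower bound. Letting $\Z$ act trivially
on the pants graph multiplies the count above by only $O(R)$, so it satisfies
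the upper bound too.
\end{proof}

We have a closed formula for $\theta$ only in the absence of triangles, which
prompts the following question.

\begin{question}
Is $e^{\theta(\Gamma)}$ always an algebraic number?
\end{question}

The separation profile cannot distinguish between graphs which contain an
induced $C_4$. It therefore leaves open the geometric form of the results of
\cite{Kambites09} on products with more than two factors.

\begin{question}
Let $j\geq3$. If a direct product of $j$ non-abelian free groups admits a
regular map to $G(\Gamma)$, must $\Gamma$ contain the complement of $j$ disjoint
edges as an induced subgraph?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bader26}
S.~Bader, O.~Bensaid and H.~Petyt.
Quasiisometric embeddings between right-angled Artin groups: rigidity.
arXiv:2605.12300, 2026.

\bibitem{Benjamini12}
I.~Benjamini, O.~Schramm and \'A.~Tim\'ar.
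On the separation profile of infinite graphs.
\textit{Groups Geom. Dyn.} 6, 2012.

\bibitem{Bensaid}
O.~Bensaid, A.~Genevois and R.~Tessera.
Coarse separation and splittings in right-angled Artin groups.
Preprint.

\bibitem{Bestvina16}
M.~Bestvina, B.~Kleiner and M.~Sageev.
Quasiflats in CAT(0) 2-complexes.
\textit{Algebr. Geom. Topol.} 16, 2016.

\bibitem{Bonk06}
M.~Bonk and T.~Foertsch.
Asymptotic upper curvature bounds in coarse geometry.
\textit{Math. Z.} 253, 2006.

\bibitem{Bourdon97}
M.~Bourdon.
Immeubles hyperboliques, dimension conforme et rigidit\'e de Mostow.
\textit{Geom. Funct. Anal.} 7, 1997.

\bibitem{Bridson99}
M.~R. Bridson and A.~Haefliger.
\textit{Metric Spaces of Non-Positive Curvature}.
Springer, 1999.

\bibitem{Brock06}
J.~Brock and B.~Farb.
Curvature and rank of Teichm\"uller space.
\textit{Amer. J. Math.} 128, 2006.

\bibitem{Diekert95}
V.~Diekert and G.~Rozenberg, editors.
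\textit{The Book of Traces}.
World Scientific, 1995.

\bibitem{Dirac61}
G.~A. Dirac.
On rigid circuit graphs.
\textit{Abh. Math. Sem. Univ. Hamburg} 25, 1961.

\bibitem{Droms87}
C.~Droms.
Graph groups, coherence, and three-manifolds.
\textit{J. Algebra} 106, 1987.

\bibitem{Genevois}
A.~Genevois.
Polynomial hyperbolicity and products of free groups.
Preprint.

\bibitem{Green90}
E.~R. Green.
\textit{Graph Products of Groups}.
PhD thesis, University of Leeds, 1990.

\bibitem{Hume17}
D.~Hume.
A continuum of expanders.
\textit{Fund. Math.} 238, 2017.

\bibitem{Hume20}
D.~Hume, J.~M. Mackay and R.~Tessera.
Poincar\'e profiles of groups.
\textit{Rev. Mat. Iberoam.} 36, 2020.

\bibitem{Hume22}
D.~Hume, J.~M. Mackay and R.~Tessera.
Poincar\'e profiles of Lie groups and a coarse geometric dichotomy.
\textit{Geom. Funct. Anal.} 32, 2022.

\bibitem{Kambites09}
M.~Kambites.
On commuting elements and embeddings of graph groups and monoids.
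\textit{Proc. Edinb. Math. Soc.} 52, 2009.

\bibitem{Kapovich05}
I.~Kapovich, R.~Weidmann and A.~Myasnikov.
Foldings, graphs of groups and the membership problem.
\textit{Internat. J. Algebra Comput.} 15, 2005.

\bibitem{Kazachkov26}
I.~Kazachkov.
The membership problem for right-angled Artin groups and mapping class groups.
arXiv:2611.37215, 2026.

\bibitem{KimKoberda13}
S.-h. Kim and T.~Koberda.
Embedability between right-angled Artin groups.
\textit{Geom. Topol.} 17, 2013.

\bibitem{Koberda12}
T.~Koberda.
Right-angled Artin groups and a generalized isomorphism problem for finitely
generated subgroups of mapping class groups.
\textit{Geom. Funct. Anal.} 22, 2012.

\bibitem{Kunc04}
M.~Kunc.
Undecidability of the trace coding problem and some decidable cases.
\textit{Theoret. Comput. Sci.} 310, 2004.

\bibitem{Leighton99}
T.~Leighton and S.~Rao.
Multicommodity max-flow min-cut theorems and their use in designing
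approximation algorithms.
\textit{J. ACM} 46, 1999.

\bibitem{Masur00}
H.~A. Masur and Y.~N. Minsky.
Geometry of the complex of curves II: hierarchical structure.
\textit{Geom. Funct. Anal.} 10, 2000.

\end{thebibliography}

\end{document}
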